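\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\om}{\omega}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\uK}{\underline{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\cel}{cel}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Lin's Uniqueness Theorem for Simple $C^*$-algebras of Tracial Rank One}
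\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\phi$ and $\psi$ be unital monomorphisms from a unital AH-algebra $C$ into a unital simple \CA\ $A$ of tracial rank at most one. A theorem of H. Lin says that they are approximately unitarily equivalent exactly when
$$
[\phi]=[\psi]\ \text{ in } KL(C,A),\qquad \phi_\sharp=\psi_\sharp\qquad\text{and}\qquad \phi^\ddag=\psi^\ddag .
$$
We give a short proof of this theorem and of its version for almost multiplicative maps, with no restriction on $C.$ The main step is an explicit construction. It shows that two embeddings of $C(X)$ into an ultraproduct which induce the same faithful traces coincide, after conjugation, outside a projection of trace zero.
\end{abstract}

\section{Introduction}

A normal matrix is determined up to unitary conjugation by the list of its eigenvalues. Simultaneous diagonalization extends this to commuting families:

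\begin{NN}\label{matrix}
{\it For a compact metric space $X,$ the unitary equivalence class of a unital homomorphism $\phi: C(X)\to M_n$ is determined by the state ${\rm tr}\circ\phi.$}
\end{NN}

The Calkin algebra has no trace, and embeddings of $C(X)$ into it are classified instead by $K$-homology (\cite{BDF}). For stably finite simple targets one needs both kinds of invariant, and a weaker equivalence relation.

\begin{df}
Homomorphisms $\phi,\psi: C\to A,$ with $A$ unital, are {\it approximately unitarily equivalent} if $u_n^*\phi(c)u_n\to\psi(c)$ for every $c\in C,$ for some sequence of unitaries $u_n\in A.$
\end{df}

Gong and Lin (\cite{GL}) showed that the $KL$-class and the trace classify unital embeddings of $C(X)$ into a unital simple \CA\ with real rank zero, stable rank one, weakly unperforated $K_0$ and a unique trace. Lin (\cite{Lcd}) obtained the same invariants for AH domains and targets of tracial rank zero. In tracial rank one a determinant appears as well.

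\begin{thm}[Lin \cite{L}, \cite{LAH}]\label{main}
Unital monomorphisms $\phi,\psi$ from a unital AH-algebra $C$ into a unital simple \CA\ $A$ with $TR(A)\le 1$ are approximately unitarily equivalent if and only if
$$
[\phi]=[\psi]\ \text{ in } KL(C,A),\qquad \phi_\sharp=\psi_\sharp\qquad\text{and}\qquad \phi^\ddag=\psi^\ddag .
$$
\end{thm}

(The notation is explained in Section 2.) In \cite{L} the domain is assumed to have a property called (J), and the theorem is deduced from the main result of that paper, Theorem 10.8, which concerns almost multiplicative maps. Property (J) was removed in \cite{LAH}. We give a new proof of both the exact and the approximate statement (Theorem \ref{local} and Corollaries \ref{measure} and \ref{global}), in the generality of \cite{LAH}.

The proofs in \cite{L} and \cite{LAH} go through a close study of almost multiplicative maps into $C([0,1],M_n).$ They use the uniqueness theorem in tracial rank zero, the Basic Homotopy Lemma of \cite{Lhomp}, and the existence of almost multiplicative maps with prescribed $KK$-data. The proof in \cite{L} also uses Gong's decomposition theorem (\cite{G}). A second method is due to Schafhauser (\cite{S}). It is developed in \cite{CGSTW} for ${\cal Z}$-stable targets, in \cite{HW} for ultraproducts of finite factors, and in \cite{ELN} for monotracial targets. (A simple \CA\ of tracial rank at most one may have many traces and need not be ${\cal Z}$-stable; see \cite{NW} for the latter.) That method allows much more general domains. It requires a classification of maps into a tracial quotient, the $KK$-theory of the trace-kernel ideal, an absorption theorem, and a $KK$-uniqueness theorem such as that of \cite{Sz}.

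We use none of these results. Our inputs are the basic structural properties of algebras of tracial rank at most one (\ref{facts} and \ref{det}) and Dadarlat's stable uniqueness theorem (\ref{stable}), a stronger form of which is used in \cite{L}.

The argument is as follows. Let $\phi$ and $\psi$ map $C(X)$ into an ultraproduct $Q,$ and let $J$ be the ideal of elements of trace zero. Comparison gives a contraction $v$ which intertwines $\phi$ and $\psi$ and has $1-v^*v\in J.$ A one-line formula, (\ref{V}), turns $v$ into a partial isometry. Hence we may assume that $\phi$ and $\psi$ agree outside a projection $e\in J.$ After a small enlargement of $e,$ the determinant condition makes their restrictions to $eQe$ agree in $K$-theory. These restrictions therefore become approximately equivalent once some point evaluations are added. Since $e$ has trace zero, the point evaluations can be found under $1-e,$ however many are needed.

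Several ideas here are borrowed. The scheme of splitting off a large common summand and applying stable uniqueness to the rest is that of \cite{GL}, \cite{EGL} and \cite{L}, as is the way determinants are rescaled in a corner. Working modulo $J$ follows \cite{MS} and \cite{S}, and Lemma \ref{room} is an easy commutative case of property (SI) of \cite{MS}. The auxiliary variable in Lemma \ref{contraction} is suggested by the relation between uniform property $\Gamma$ (\cite{CETWW}) and small boundaries (\cite{KS}). Lemma \ref{Klemma} is a variant of computations in \cite{GLk} and \cite{DE}. Our contribution is the direct proof of the decomposition in Theorem \ref{decomp}, and the observation that it makes the rest of the machinery unnecessary.

Section 2 fixes notation and lists the results we quote. Section 3 contains two comparison lemmas for ultraproducts. The decomposition theorem is proved in Section 4 and the $K$-theory lemma in Section 5. Section 6 combines them to prove uniqueness for $C(X).$ In Section 7 we pass to AH-algebras and derive the statements of \cite{L}.

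\section{Notation and known results}

\begin{NN}
For a unital \CA\ $A,$ $T(A)$ is the set of tracial states. Traces are extended to $M_l(A)$ without normalization, and maps are extended to matrices entrywise. A self-adjoint $h\in M_l(A)$ defines $\hat h\in\Aff(T(A))$ by $\hat h(\tau)=\tau(h),$ and this induces $\rho_A:K_0(A)\to\Aff(T(A)).$ For unital homomorphisms into $A,$ the equation $\phi_\sharp=\psi_\sharp$ means that $\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(A).$

For $a\ge0$ put $d_\tau(a)=\lim_n\tau(a^{1/n}).$ If $a\in A$ is a positive contraction and $0<t<1,$ then
\begin{equation}\label{markov}
\tau(a)-t\le d_\tau((a-t)_+)\le \tau(a)/t .
\end{equation}
We write $a\precsim b$ for Cuntz subequivalence. It implies that, for every $\ep>0,$ there is $y\in\overline{bA}$ with $y^*y=(a-\ep)_+$ (\cite{Ro}).
\end{NN}

\begin{NN}\label{AH}
An AH-algebra is the inductive limit of a sequence of algebras $PM_k(C(X))P,$ where $X$ is a compact metric space and $P$ is a projection, which we may take to vanish nowhere. The space $X$ need not be connected, so finite direct sums are included. Quotients of such an algebra have the same form. Hence a unital AH-algebra is the closure of an increasing union of unital subalgebras of this form.
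\end{NN}

\begin{NN}
$U(A)$ is the unitary group and $U_0(A)$ its identity component. For $w\in U_0(A),$ $\cel(w)$ is the infimum of the lengths of unitary paths from $w$ to $1.$ $CU(A)$ is the closed commutator subgroup of $U(A),$ $\bar u$ is the class of $u$ modulo $CU(A),$ and $\dist(\bar u,\bar v)$ is the distance from $uv^*$ to $CU(A).$ As in 2.7 of \cite{L}, $\phi^\ddag$ denotes the maps induced by $\phi:C\to A$ on these quotients at all matrix levels. Thus $\phi^\ddag=\psi^\ddag$ means that $\phi(z)\psi(z)^*\in CU(M_l(A))$ for all $l$ and all $z\in U(M_l(C)).$
\end{NN}

\begin{NN}
$\uK(A)$ is the sum of the groups $K_i(A)$ and $K_i(A,\Z/k\Z),$ for $i=0,1$ and $k\ge2.$ There are natural exact sequences
\begin{equation}\label{bock}
K_i(A)\xrightarrow{\ k\ }K_i(A)\xrightarrow{\ \pi\ }K_i(A,\Z/k\Z)\xrightarrow{\ \beta\ }K_{1-i}(A).
\end{equation}
We write $[\phi]$ for the map induced by $\phi$ on $\uK.$ By \cite{DL}, two homomorphisms from an AH-algebra to a unital \CA\ have the same $KL$-class exactly when they induce the same map on $\uK.$

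A map $L:C\to A$ is $\dt$-$\cG$-multiplicative if $\|L(ab)-L(a)L(b)\|<\dt$ for $a,b\in\cG.$ Let $L$ be unital and completely positive, let $\cP\subset\uK(C)$ be finite and let $z\in U(M_l(C)).$ If $\dt$ is small and $\cG$ is large, functional calculus defines $[L]|_{\cP}$ and the unitary part $\langle L(z)\rangle$ of $L(z).$ These symbols are only used when they are defined.
\end{NN}

\begin{thm}[Dadarlat, Theorem A of \cite{D}; see also \cite{Lct}]\label{stable}
Let $X$ be a compact metric space, $B$ a unital \CA, and $\phi,\psi:C(X)\to B$ unital homomorphisms with $[\phi]=[\psi].$ Given $\ep>0$ and a finite set $\cF\subset C(X),$ there are $m\ge1,$ points $x_1,\dots,x_m\in X$ and a unitary $U\in M_{m+1}(B)$ such that, for $f\in\cF,$
$$
\|U^*\diag(\phi(f),f(x_1),\dots,f(x_m))U-\diag(\psi(f),f(x_1),\dots,f(x_m))\|<\ep .
$$
\end{thm}

\begin{NN}\label{facts}
Let $\cT$ be the class of unital separable simple \CA s with $TR(A)\le1,$ matrix algebras included. (Separability is removed in \ref{nonsep}.) We use only the following properties of $A\in\cT.$
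\begin{enumerate}
\item[(A1)] $T(A)\ne\emptyset,$ $A$ has stable rank one, and every non-zero corner $pM_l(A)p$ is in $\cT$ (3.4, 3.6, 4.4 and 4.5 of \cite{Ltr1}). In particular, projections cancel, and $U(M_l(A))/U_0(M_l(A))=K_1(A)$ for every $l$ (\cite{Ri}).
\item[(A2)] If $a,b\in M_l(A)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A),$ then $a\precsim b$ (9.10 and 9.11 of \cite{GLN}).
\item[(A3)] Suppose that $A$ is infinite dimensional, $\cF\subset A$ is finite and $n\ge1.$ Then there is a subalgebra $D\cong\bigoplus_jM_{r(j)}$ of $A,$ with every $r(j)\ge n,$ such that $\tau(1-1_D)<1/n$ for $\tau\in T(A)$ and $\|[x,y]\|<1/n$ for $x\in\cF$ and contractions $y\in D$ (5.4 of \cite{Ltr1}).
\item[(A4)] $CU(A)\subset U_0(A),$ and $\cel(w)\le8\pi$ for $w\in CU(A)$ (6.9 of \cite{Ltr1}).
\end{enumerate}
\end{NN}

\begin{NN}\label{det}
Let $A\in\cT.$ The de la Harpe--Skandalis determinant
$$
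\Det:U_0(M_l(A))\to\Aff(T(A))/\overline{2\pi\rho_A(K_0(A))},\qquad \Det(e^{ih_1}\cdots e^{ih_r})=\hat h_1+\dots+\hat h_r,
$$
is a well-defined continuous homomorphism. Since $A$ has stable rank one, its kernel is $CU(M_l(A))$ (Section 3 of \cite{T}; see also \cite{GLX}). Let $\ell_A(w)$ be the quotient norm of $\Det(w),$ and put $\ell_A(w)=\infty$ for unitaries outside $U_0(M_l(A)).$ Then $\ell_A$ is subadditive, and three estimates hold:
\begin{align}
\ell_A(uv^*)&\le\pi l\dist(\bar u,\bar v)&&\text{if $u,v\in U(M_l(A))$ and $\dist(\bar u,\bar v)<2,$}\label{l1}\\
\cel(w)&\le8\pi+\ell_A(w)&&\text{if $w\in U_0(M_l(A)),$}\label{l2}\\
\ell_{pAp}(w)&\le\frac{\ell_A(w+(1-p))}{\min_{\tau\in T(A)}\tau(p)}&&\text{if $0\ne p\in A$ is a projection, $w\in U(M_l(pAp)).$}\label{l3}
\end{align}
Here and below a projection of $A$ acts diagonally on matrices.

For (\ref{l1}), take a logarithm. For (\ref{l2}), recall from \cite{CP} that each $a\in\Aff(T(A))$ equals $\hat h$ for a self-adjoint $h\in A$ with $\|h\|$ arbitrarily close to $\|a\|.$ So we can choose $h$ with $\|h\|$ close to $\ell_A(w)$ and $\Det(w\diag(e^{-ih},1))=0,$ and apply (A4). Finally, (\ref{l3}) holds because $pAp\subset A$ induces an isomorphism in $K$-theory and the tracial states of $pAp$ are the restrictions of the functionals $\tau/\tau(p).$
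\end{NN}

\section{Ultraproducts}

This section records two consequences of (A2) and (A3).

\begin{NN}
Fix a free ultrafilter $\om$ on $\mathbb N.$ ``For most $n$'' means for all $n$ in a member of $\om.$ From now on $A_n\in\cT,$ and
$$
Q=\prod\nolimits_\om A_n=\prod A_n\Big/\{(a_n):\lim\nolimits_\om\|a_n\|=0\}.
$$
Positive contractions, unitaries and projections lift to sequences of the same kind. A projection orthogonal to $(p_n)$ lifts to projections orthogonal to the $p_n.$ Two projections are equivalent exactly when their lifts are equivalent for most $n.$ By (A1), therefore, projections over $Q$ cancel, and every partial isometry in $Q$ extends to a unitary.

Let $T$ be the set of traces on $Q$ of the form $(a_n)\mapsto\lim_\om\tau_n(a_n)$ with $\tau_n\in T(A_n).$ For self-adjoint $a=(a_n),$ choosing minimizing traces gives
\begin{equation}\label{min}
\min_{\tau\in T}\tau(a)=\lim\nolimits_\om\min_{\tau\in T(A_n)}\tau(a_n).
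\end{equation}
The set $J=\{x\in Q:\tau(x^*x)=0\text{ for all }\tau\in T\}$ is a closed ideal.

If $Q$ is not a matrix algebra, then after changing $A_n$ off a member of $\om$ we are in one of two cases. Either all $A_n$ are infinite dimensional, or $A_n=M_{k_n}$ with $\lim_\om k_n=\infty.$
\end{NN}

\begin{NN}\label{test}
We use the standard diagonal argument known as Kirchberg's $\ep$-test (Lemma A.1 of \cite{K}). Consider countably many conditions on a contraction $x\in Q.$ Each is of the form ``$R(x)=0$'' or ``$\tau(R(x))=0$ for all $\tau\in T$'', where $R$ is a $*$-polynomial with coefficients in $Q.$ If any finitely many of them can be met with arbitrarily small error (in norm, or uniformly on $T$), then they can all be met exactly. In particular, approximately unitarily equivalent homomorphisms from a separable \CA\ into $Q$ are unitarily equivalent.
\end{NN}

\begin{lem}\label{compare}
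Let $a,b,h\in Q$ be positive contractions with $ah=h$ and $\tau(a)<\tau(b)$ for all $\tau\in T.$ Then $h=x^*x$ for some $x\in\overline{bQ}.$
\end{lem}

\begin{proof}
Lift $a$ and $b$ to positive contractions. By (\ref{min}) there is $\gamma\in(0,1/2)$ such that, for most $n,$ $\tau(a_n)+3\gamma<\tau(b_n)$ for all $\tau\in T(A_n).$ By (\ref{markov}),
$$
d_\tau((a_n-1+\gamma)_+)\le\tau(a_n)+2\gamma<\tau(b_n)-\gamma\le d_\tau((b_n-\gamma)_+).
$$
So (A2) gives contractions $y_n\in\overline{(b_n-\gamma)_+A_n}$ with $y_n^*y_n=(2/\gamma)(a_n-1+\gamma/2)_+.$ The element $y=(y_n)$ satisfies $\min\{1,b/\gamma\}\,y=y,$ so $y\in\overline{bQ}.$ Since $ah=h,$ we have $y^*yh=h.$ Take $x=yh^{1/2}.$
\end{proof}

\begin{lem}\label{small}
Suppose that $Q$ is not a matrix algebra.

{\rm (1)} If $t_n\ge0$ and $\lim_\om t_n=0,$ there is a projection $p=(p_n)\in J$ such that, for most $n,$ $\tau(p_n)>t_n$ for all $\tau\in T(A_n).$

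{\rm (2)} If $c\in J$ is a positive contraction, there are a projection $p\in J$ and $y\in pQ$ with $y^*y=c.$
\end{lem}

\begin{proof}
(1) There are finite dimensional subalgebras $D_n\subset A_n$ with $\tau(1_{D_n})>1/2$ for all $\tau,$ whose simple summands have size at least $r_n,$ where $\lim_\om r_n=\infty.$ Indeed, use (A3), or take $D_n=A_n$ if $A_n$ is a matrix algebra. For most $n$ we can choose $p_n\in D_n$ whose normalized rank in each summand lies in $(2t_n,2t_n+1/r_n].$ These projections have the required properties.

(2) Lift $c$ to positive contractions $c_n,$ and apply (1) with $t_n=(1/n+\max_\tau\tau(c_n))^{1/2}.$ For most $n,$ (\ref{markov}) and (A2) give $(c_n-t_n)_+\precsim p_n.$ Choose $y_n\in p_nA_n$ with $y_n^*y_n=(c_n-2t_n)_+.$
\end{proof}

\section{A decomposition theorem}

The aim of this section is Theorem \ref{decomp}. Throughout it, $Q$ is not a matrix algebra, $X$ is a compact metric space, and $\phi,\psi:C(X)\to Q$ are unital homomorphisms such that
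\begin{equation}\label{tr}
\tau\circ\phi=\tau\circ\psi,\ \text{ and this state is faithful, for every }\tau\in T.
\end{equation}

Given $\ep>0$ and a finite set $\cF\subset C(X),$ an {\it $(\cF,\ep)$-partition} consists of non-zero $g_1,\dots,g_m\in C(X)_+$ with sum $1$ and points $x_1,\dots,x_m\in X$ such that $|f(x)-f(x_k)|\le\ep$ whenever $f\in\cF$ and $g_k(x)>0.$ Such partitions exist by compactness.

\begin{lem}\label{contraction}
There is a contraction $v\in Q$ with $1-v^*v\in J$ and $\phi(f)v=v\psi(f)$ for all $f\in C(X).$
\end{lem}

\begin{proof}
{\it Case 1: the $A_n$ are infinite dimensional.} We first add an independent variable. Fix lifts of a dense sequence in $\phi(C(X))\cup\psi(C(X)).$ Let $D_n=\bigoplus_jM_{r(j)}\subset A_n$ be given by (A3) for the $n$-th coordinates of the first $n$ lifts. Averaging over the unitary group of $D_n+\C1$ shows that every $a\in\phi(C(X))\cup\psi(C(X))$ has a lift $(a_n)$ with $a_n$ commuting with $D_n.$ Put
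$$
\zeta_n=\bigoplus\nolimits_j\diag\Big(\frac1{r(j)},\frac2{r(j)},\dots,1\Big)\in D_n,\qquad\zeta=(\zeta_n).
$$
For $\tau\in T(A_n),$ the functional $\tau(a_n\,\cdot\,)$ is tracial on $D_n,$ so on each summand it is a multiple of the normalized trace. Hence $|\tau(a_n\zeta_n^i)-\tau(a_n)/(i+1)|\le2\|a_n\|/n$ for $i\ge1.$ Since $\zeta$ commutes with both ranges, we may extend $\phi$ and $\psi$ to $C(X\times[0,1])$ by sending the coordinate $t$ to $\zeta.$ The estimate gives
\begin{equation}\label{indep}
\tau(\phi(g))=\tau(\psi(g))=\tau\Big(\psi\Big(\int_0^1g(\,\cdot\,,t)\,dt\Big)\Big)\qquad(g\in C(X\times[0,1]),\ \tau\in T).
\end{equation}
In particular, the extensions still satisfy (\ref{tr}).

Fix $\cF$ and $\ep,$ and take an $(\cF,\ep)$-partition. Put $G_0=0,$ $G_k=g_1+\dots+g_k$ and
$$
\lambda_k(x,t)=\min\{t-G_{k-1}(x),\ G_k(x)-t\}.
$$
The sets $\{\lambda_k>0\}$ are disjoint, and $g_k(x)>0$ on the $k$-th one. Let $\theta_r(s)=\min\{1,(s/r-1)_+\}.$ Choose $r>0$ with $16mr<\ep$ and $4r\le\min_k\|g_k\|,$ and define
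$$
b_k=\theta_r\circ\lambda_k,\qquad a_k=\theta_{2r}\circ\lambda_k,\qquad h_k=\theta_{4r}\circ\lambda_k .
$$
Then $a_kh_k=h_k$ and $h_k\le a_k\le b_k.$ Also $a_k\ne b_k,$ because $\lambda_k$ takes the value $2r.$ Therefore $\tau(\psi(a_k))<\tau(\phi(b_k))$ for all $\tau\in T,$ and Lemma \ref{compare} gives $v_k\in\overline{\phi(b_k)Q}$ with $v_k^*v_k=\psi(h_k).$ Since $\int_0^1h_k(x,t)\,dt\ge g_k(x)-16r,$ it follows from (\ref{indep}) that
\begin{equation}\label{vk}
v_k\in\overline{\phi(b_k)Q\psi(b_k)},\qquad\|v_k\|\le1,\qquad\sum\nolimits_k\tau(v_k^*v_k)>1-\ep\quad(\tau\in T).
\end{equation}

The $b_k$ are mutually orthogonal. So elements of the spaces $\overline{\phi(b_k)Q\psi(b_k)}$ with different $k$ have orthogonal ranges and orthogonal supports. Thus $v=\sum_kv_k$ is a contraction and $\tau(1-v^*v)<\ep.$ For $f\in\cF,$
$$
\phi(f)v-v\psi(f)=\sum\nolimits_k\big(\phi(f-f(x_k))v_k-v_k\psi(f-f(x_k))\big).
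$$
The $k$-th term lies in the $k$-th space. It has norm at most $2\ep,$ because $|f-f(x_k)|\le\ep$ wherever $b_k\ne0.$ Hence the sum has norm at most $2\ep.$ Now apply \ref{test}.

\smallskip
{\it Case 2: the $A_n$ are matrix algebras.} Here $T=\{\tau\},$ and $Q$ has projections of every trace in $[0,1].$ Cover $X$ by finitely many small balls whose boundaries are null for the measure given by $\tau\circ\psi.$ From them we obtain disjoint non-empty open sets $O_k,$ with union of full measure, on each of which every $f\in\cF$ varies by at most $\ep.$ Choose points $x_k\in O_k,$ positive contractions $b_k\in C_0(O_k)$ and projections $p_k\in Q$ with $\tau(p_k)<\tau(\psi(b_k))$ and $\sum_k\tau(p_k)>1-\ep.$ By Lemma \ref{compare}, $p_k=y_k^*y_k=(y_k')^*y_k'$ with $y_k\in\overline{\phi(b_k)Q}$ and $y_k'\in\overline{\psi(b_k)Q}.$ Then $v_k=y_k(y_k')^*$ satisfies (\ref{vk}), and the proof ends as before.
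\end{proof}

The next lemma says that $\psi$ contains every point evaluation of trace zero.

\begin{lem}\label{room}
Let $p\in J$ be a projection, let $c\in J_+$ commute with $\psi(C(X)),$ and let $x_1,\dots,x_m\in X,$ not necessarily distinct. There are $s_1,\dots,s_m\in Q$ such that
$$
s_k^*s_k=p,\qquad s_j^*s_k=0\ \ (j\ne k),\qquad cs_k=0,\qquad\psi(f)s_k=f(x_k)s_k\ \ (f\in C(X)).
$$
In particular, the projections $s_ks_k^*$ lie in $J$ and commute with $\psi(C(X)).$
\end{lem}

\begin{proof}
It suffices to find $s_1,$ since we can then replace $c$ by $c+s_1s_1^*$ and continue. Fix $\cF$ and $\ep.$ Choose a non-zero positive contraction $g\in C(X)$ such that $|f-f(x_1)|\le\ep$ on its support for all $f\in\cF.$ Put $b=\psi(g)(1-c/\ep)_+.$ Since $b-\psi(g)\in J,$
$$
\tau(b)=\tau(\psi(g))>0=\tau(p)\qquad(\tau\in T).
$$
Lemma \ref{compare} gives $s\in\overline{bQ}$ with $s^*s=p.$ By functional calculus, $\|cs\|\le\ep$ and $\|\psi(f)s-f(x_1)s\|\le\ep$ for $f\in\cF.$ Apply \ref{test}.
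\end{proof}

\begin{thm}\label{decomp}
There are a unitary $u\in Q$ and a projection $e\in J$ such that $e$ commutes with $u^*\phi(f)u$ and $\psi(f),$ and
$$
u^*\phi(f)u\,(1-e)=\psi(f)(1-e),
$$
for all $f\in C(X).$
\end{thm}

\begin{proof}
Let $v$ be given by Lemma \ref{contraction}. Then $c=1-v^*v\in J_+$ commutes with $\psi(C(X)).$ By Lemma \ref{small}(2), $c=y^*y$ with $y\in pQ$ for a projection $p\in J.$ Fix an $(\cF,\ep)$-partition, and let $s_1,\dots,s_m$ be given by Lemma \ref{room} for $p,$ $c$ and its points $x_1,\dots,x_m.$ Define
\begin{equation}\label{V}
q=\sum_ks_ks_k^*,\qquad w=\sum_ks_k\,y\,\psi(g_k^{1/2}),\qquad V=v(1-q+w).
\end{equation}
The projection $q$ lies in $J$ and commutes with $\psi(C(X)).$ Moreover,
$$
cq=0,\qquad qw=w,\qquad w^*w=\sum_k\psi(g_k^{1/2})\,c\,\psi(g_k^{1/2})=c .
$$
Hence $(1-c)(1-q+w)=(1-q-c)+w,$ and so
$$
V^*V=(1-q+w^*)\big((1-q-c)+w\big)=(1-q-c)+w^*w=1-q .
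$$
Next, $\phi(f)V-V\psi(f)=v\,[\psi(f),w],$ and
$$
[\psi(f),w]=\sum_ks_k\,y\,\psi\big((f(x_k)-f)g_k^{1/2}\big).
$$
For $f\in\cF$ it follows that
$$
\|[\psi(f),w]\|^2=\Big\|c\,\psi\Big(\sum_k|f(x_k)-f|^2g_k\Big)\Big\|\le\ep^2 .
$$
By \ref{test}, there is a partial isometry $V\in Q$ with $e=1-V^*V\in J$ and $\phi(f)V=V\psi(f)$ for all $f\in C(X).$ Then $e$ commutes with $\psi(C(X)).$ Choose a unitary $u$ with $u(1-e)=V.$ We have
$$
u^*\phi(f)u(1-e)=u^*V\psi(f)=(1-e)\psi(f).
$$
Taking adjoints shows that $e$ also commutes with $u^*\phi(C(X))u.$
\end{proof}

\section{$K$-theory of ultraproducts}

In this section the sequence $A_n\in\cT$ is arbitrary.

\begin{NN}\label{kappa}
The algebra $Q$ is the inductive limit of the products $\prod_{n\in S}A_n$ over $S\in\om.$ By continuity of $K$-theory, the coordinate maps induce a homomorphism $\kappa$ from each of the groups $K_i(Q),$ $K_i(Q,\Z/k\Z)$ to the algebraic ultraproduct of the corresponding groups of the $A_n.$ It is compatible with (\ref{bock}) and with inclusions of corners. If unital completely positive maps $\phi_n:C\to A_n$ induce a homomorphism $\phi:C\to Q,$ then $\kappa([\phi](x))=([\phi_n](x))_n,$ by the definition of $[\phi_n].$

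For $w\in U(M_l(Q)),$ put $\ell(w)=\lim_\om\ell_{A_n}(w_n),$ where $(w_n)$ is a unitary lift. By (\ref{l1}), this does not depend on the lift, and $\{w:\ell(w)=0\}$ is a closed subgroup containing all commutators. Moreover,
\begin{equation}\label{K1zero}
\ell(w)<\infty\quad\Longrightarrow\quad[w]=0\ \text{ in }K_1(Q).
\end{equation}
Indeed, by (\ref{l2}) there is $N$ such that most $w_n$ are products of $N$ unitaries within distance $1$ of the identity. The same is then true of $w.$
\end{NN}

\begin{lem}\label{Klemma}
The map $\kappa$ is injective on $K_0(Q).$ If $\phi,\psi:C\to Q$ are homomorphisms which agree on $K_1(C)$ and satisfy $\kappa\circ[\phi]=\kappa\circ[\psi],$ then $[\phi]=[\psi].$
\end{lem}

\begin{proof}
Injectivity on $K_0(Q)$ follows from cancellation in the $A_n.$ Thus $\alpha=[\phi]-[\psi]$ vanishes on $K_0(C)$ and $K_1(C).$ Let $x\in K_i(C,\Z/k\Z).$ In (\ref{bock}) we have $\beta(\alpha(x))=\alpha(\beta(x))=0,$ so $\alpha(x)=\pi(y)$ for some $y\in K_i(Q).$ Since $\kappa(\alpha(x))=0,$ there are $y_n\in K_i(A_n)$ with $\kappa(y)=(ky_n)_n.$ It remains to show that $y\in kK_i(Q).$

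Let $i=0.$ Write $y$ as a difference of classes of projections in $M_l(Q).$ For most $n,$ $|\tau(y_n)|\le l$ for all $\tau\in T(A_n).$ So $y_n+(l+1)[1]$ has all traces strictly between $0$ and $2l+2,$ and by (A2) it is the class of a projection in $M_{2l+2}(A_n).$ Hence $(y_n)=\kappa(y')$ for some $y'\in K_0(Q),$ and $y=ky'$ by injectivity.

Let $i=1.$ Write $y=[w]$ with $w=(w_n)\in U(M_l(Q)).$ By (A1), $y_n=[u_n]$ with $u_n\in U(M_l(A_n)),$ and for most $n$ the unitary $w_nu_n^{-k}$ is a finite product of exponentials $e^{ih_j}.$ Replace $u_n$ by $u_n\exp(\frac ik\sum_jh_j).$ Since $\Det$ vanishes on commutators, we now have $\Det(w_nu_n^{-k})=0.$ By (\ref{K1zero}), $y=k[u]$ with $u=(u_n).$
\end{proof}

\section{Unitary equivalence in ultraproducts}

\begin{df}\label{matched}
Unital homomorphisms $\phi,\psi:C\to Q$ are {\it matched} if
\begin{enumerate}
\item[(i)] $\tau\circ\phi=\tau\circ\psi,$ and this trace is faithful, for every $\tau\in T;$
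\item[(ii)] $\kappa\circ[\phi]=\kappa\circ[\psi];$
\item[(iii)] $\ell(\phi(z)\psi(z)^*)=0$ for all $l$ and all $z\in U(M_l(C)).$
\end{enumerate}
These conditions are preserved when either map is conjugated by a unitary of $Q,$ when both are restricted to a unital subalgebra, and when both are amplified to matrices.
\end{df}

\begin{thm}\label{commutative}
For any compact metric space $X,$ matched homomorphisms $\phi,\psi:C(X)\to Q$ are unitarily equivalent.
\end{thm}

\begin{proof}
If $Q$ is a matrix algebra, this is \ref{matrix}. Otherwise, by Theorem \ref{decomp}, we may assume that $\phi$ and $\psi$ commute with a projection $e=(e_n)\in J$ and agree on $1-e.$

We first enlarge $e$ so that the determinants remain bounded in the corner. Let $z_1,z_2,\dots$ be unitaries over $C(X)$ which represent all elements of $K_1(C(X)).$ The unitary $w_j=\phi(z_j)\psi(z_j)^*$ is the identity on $1-e,$ so it lifts to unitaries $w_{j,n}$ which are the identity on $1-e_n.$ Put
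$$
t_n=\sum_j2^{-j}\min\{1,\ell_{A_n}(w_{j,n})\}.
$$
By (iii), $\lim_\om t_n=0,$ and for each $j$ we have $\ell_{A_n}(w_{j,n})\le2^jt_n$ for most $n.$ Let $p$ be given by Lemma \ref{small}(1) for $(t_n).$ Let $s$ be given by Lemma \ref{room} for $p,$ for $c=e$ and for one point of $X.$ Then $E=e+ss^*$ is a projection in $J.$ The maps $\phi$ and $\psi$ commute with $E$ and agree on $1-E.$ Since $ss^*$ is equivalent to $p,$ $E$ lifts to projections $E_n\ge e_n$ with $\min_\tau\tau(E_n)>t_n$ for most $n.$

Let $B_n=E_nA_nE_n\in\cT$ and $B=EQE=\prod_\om B_n.$ Let $\phi_0,\psi_0:C(X)\to B$ be the compressions of $\phi$ and $\psi.$ The unitary $\phi_0(z_j)\psi_0(z_j)^*$ lifts to $(E_nw_{j,n})_n,$ and (\ref{l3}) gives
$$
\ell_{B_n}(E_nw_{j,n})\le2^j\qquad\text{for most }n.
$$
By (\ref{K1zero}), applied to $B,$ the maps $\phi_0$ and $\psi_0$ agree on $K_1(C(X)).$ Furthermore, $[\phi]-[\psi]$ is the image of $[\phi_0]-[\psi_0]$ under $B\subset Q,$ and each inclusion $B_n\subset A_n$ induces an isomorphism on $\uK.$ So (ii) holds for $\phi_0$ and $\psi_0.$ Lemma \ref{Klemma} now gives
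$$
[\phi_0]=[\psi_0]:\uK(C(X))\to\uK(B).
$$

Fix $\ep>0$ and a finite set $\cF\subset C(X).$ Let $x_1,\dots,x_m$ and $U\in M_{m+1}(B)$ be given by Theorem \ref{stable} for $\phi_0$ and $\psi_0.$ Apply Lemma \ref{room} to these points, with $p=c=E,$ to obtain $s_1,\dots,s_m.$ The row $S=(E,s_1,\dots,s_m)$ satisfies $S^*S=1_{M_{m+1}(B)}$ and $SS^*\ge E.$ Since $\phi$ and $\psi$ agree on $1-E,$
\begin{align*}
\phi(f)&=S\diag(\phi_0(f),f(x_1),\dots,f(x_m))S^*+(1-SS^*)\psi(f),\\
\psi(f)&=S\diag(\psi_0(f),f(x_1),\dots,f(x_m))S^*+(1-SS^*)\psi(f).
\end{align*}
Therefore the unitary $u=SUS^*+(1-SS^*)$ satisfies $\|u^*\phi(f)u-\psi(f)\|<\ep$ for $f\in\cF.$ Apply \ref{test}.
\end{proof}

\section{AH-algebras and almost multiplicative maps}

\begin{thm}\label{ultra}
For any unital AH-algebra $C,$ matched homomorphisms $\phi,\psi:C\to Q$ are unitarily equivalent.
\end{thm}

\begin{proof}
By \ref{AH} and \ref{test}, we may assume that $C=PM_k(C(X))P$ with $P$ nowhere zero. A trivial rank one projection is equivalent to a subprojection of a multiple of $P.$ So some $M_l(C)$ contains a full projection $e$ with $eM_l(C)e\cong C(X).$ A unitary which intertwines the amplifications of $\phi$ and $\psi$ commutes with the scalar matrices, and so comes from $Q.$ We may therefore amplify and assume that $e\in C.$

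By (ii), Lemma \ref{Klemma} and cancellation, we may conjugate $\phi$ so that $\phi(e)=\psi(e).$ Call this projection $E=(E_n).$ By (i) and (\ref{min}), $\lim_\om\min_\tau\tau(E_n)>0.$ The restrictions of $\phi$ and $\psi$ to maps
$$
eCe\to EQE=\prod\nolimits_\om E_nA_nE_n
$$
are again matched. Indeed, the limit traces of $EQE$ are the $\tau/\tau(E),$ which gives (i). Each $E_nA_nE_n\subset A_n$ induces an isomorphism on $\uK,$ which gives (ii). Condition (iii) follows from (\ref{l3}), applied to the images of the unitaries $z+(1-e).$

Theorem \ref{commutative} gives a unitary $v\in EQE$ with $\phi(a)v=v\psi(a)$ for $a\in eCe.$ Choose $c_1,\dots,c_r\in eC$ with $\sum_ic_i^*c_i=1,$ and put $u=\sum_i\phi(c_i^*)v\psi(c_i).$ For $a\in C,$
$$
\phi(a)u=\sum_{i,j}\phi(c_j^*)\phi(c_jac_i^*)v\psi(c_i)=\sum_{i,j}\phi(c_j^*)v\psi(c_jac_i^*c_i)=u\psi(a).
$$
Moving $\phi(c_ic_j^*)$ past $v$ in the same way gives $u^*u=1,$ and by symmetry $uu^*=1.$
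\end{proof}

\begin{thm}\label{local}
Let $C$ be a unital AH-algebra. Let $\cH_0\subset C_+\setminus\{0\}$ be a set which meets every non-zero closed ideal of $C,$ and let $\Delta:\cH_0\to(0,\infty)$ be any map. For every $\ep>0$ and every finite set $\cF\subset C,$ there are $\dt>0$ and finite sets $\cG\subset C,$ $\cH\subset\cH_0,$ $\cP\subset\uK(C)$ and $\cU\subset\bigcup_lU(M_l(C))$ with the following property.

Let $A\in\cT,$ and let $\phi,\psi:C\to A$ be unital $\dt$-$\cG$-multiplicative completely positive maps such that
\begin{align}
\tau(\phi(h))&\ge\Delta(h)&&(h\in\cH,\ \tau\in T(A)),\label{h1}\\
|\tau(\phi(g))-\tau(\psi(g))|&<\dt&&(g\in\cG,\ \tau\in T(A)),\label{h2}\\
[\phi]|_{\cP}&=[\psi]|_{\cP},\label{h3}\\
\dist\big(\overline{\langle\phi(z)\rangle},\overline{\langle\psi(z)\rangle}\big)&<\dt&&(z\in\cU).\label{h4}
\end{align}
Then there is a unitary $u\in A$ with $\|u^*\phi(f)u-\psi(f)\|<\ep$ for all $f\in\cF.$
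\end{thm}

\begin{proof}
We may assume that $\cH_0$ is countable. To see this, let $c$ run through a countable dense subset of $C_+\setminus\{0\},$ and keep one element of $\cH_0$ from the closed ideal generated by $(c-\|c\|/2)_+.$ Every non-zero closed ideal $I$ contains one of these ideals, since $\dist(c,I)<\|c\|/2$ for some $c.$

Suppose that the statement fails for $\ep$ and $\cF.$ Choose $\dt_n\to0$ and increasing finite sets $\cG_n,\cH_n,\cP_n,\cU_n$ such that the $\cH_n$ exhaust $\cH_0,$ the $\cP_n$ exhaust $\uK(C),$ the union of the $\cG_n$ is dense in $C,$ and the union of the $\cU_n$ is dense in each $U(M_l(C)).$ Let $\phi_n,\psi_n:C\to A_n$ be counterexamples for these data. They induce unital homomorphisms $\phi,\psi:C\to Q.$

By (\ref{h2}), $\tau\circ\phi=\tau\circ\psi$ for $\tau\in T.$ By (\ref{h1}), the ideal $\{c:\tau(\phi(c^*c))=0\}$ misses $\cH_0,$ so it is zero. This proves (i) of \ref{matched}. Condition (ii) follows from (\ref{h3}) and \ref{kappa}. By (\ref{h4}) and (\ref{l1}), condition (iii) holds for a dense set of unitaries, and hence for all. So $\phi$ and $\psi$ are unitarily equivalent by Theorem \ref{ultra}. A unitary lift $(u_n)$ of the implementing unitary satisfies the conclusion for most $n,$ which is a contradiction.
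\end{proof}

The next corollary contains Theorem 10.8 and Corollary 10.10 of \cite{L}. For a unital positive map $\phi$ on $PM_k(C(X))P,$ let $\mu_{\tau\circ\phi}$ be the probability measure on $X$ obtained by restricting $\tau\circ\phi$ to the center $C(X).$

\begin{cor}\label{measure}
Let $C=C(X),$ or more generally $C=PM_k(C(X))P$ with $P$ nowhere zero, where $X$ is any compact metric space. Let $\Delta:(0,1)\to(0,1)$ be non-decreasing. For every $\ep>0$ and every finite set $\cF\subset C,$ there are $\eta>0,$ $\dt>0$ and finite sets $\cG,\cP,\cU$ for which the property in Theorem \ref{local} holds with {\rm(\ref{h1})} replaced by
$$
\mu_{\tau\circ\phi}(O_a)\ge\Delta(a)\quad\text{for all $\tau\in T(A)$ and all open balls $O_a$ of radius $a\in[\eta,1).$}
$$
\end{cor}

\begin{proof}
The set $\cH_0$ of non-zero positive central elements meets every non-zero closed ideal. For $h\in\cH_0,$ choose a ball of radius $a(h)<1$ on which $h\ge\|h\|/2.$ Apply Theorem \ref{local} with the map $h\mapsto\Delta(a(h))\|h\|/2,$ and choose $\eta>0$ with $\eta\le a(h)$ for all $h\in\cH.$
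\end{proof}

Theorem 11.5 of \cite{L} also follows from Theorem \ref{local}. Its fullness hypothesis is that $1=\sum_{i=1}^{N(h)}x_i^*\phi(h)x_i$ with $\|x_i\|\le K(h),$ and this gives (\ref{h1}) with $\Delta(h)=N(h)^{-1}K(h)^{-2}.$

\begin{cor}\label{global}
Theorem \ref{main} holds for every $A\in\cT.$
\end{cor}

\begin{proof}
The three invariants are unchanged by unitary conjugation and by point-norm limits of unitary conjugates, so the conditions are necessary. Conversely, suppose that they hold. Since $A$ is simple, $\phi$ is injective and $T(A)$ is compact, $\Delta(h)=\min_{\tau\in T(A)}\tau(\phi(h))$ is positive for every $h\in C_+\setminus\{0\}.$ With this $\Delta,$ the hypotheses of Theorem \ref{local} are satisfied for every $\ep$ and $\cF.$
\end{proof}

\begin{rem}\label{nonsep}
Theorem \ref{local}, and with it both corollaries, extends to non-separable $A.$ By the usual closing-off argument, $A$ is the directed union of its unital subalgebras $A'\in\cT.$ A sufficiently large $A'$ contains the ranges of $\phi$ and $\psi,$ and (\ref{h3}) and (\ref{h4}) hold in $A'$ by continuity. The finitely many inequalities (\ref{h2}) and $\tau(\phi(h))>\Delta(h)/2$ also hold on $T(A')$ for large $A'.$ Otherwise, extend offending traces to states of $A$; a weak$^*$ cluster point would be a trace of $A$ violating one of these inequalities. So it suffices to apply the separable case with $\Delta/2.$ This completes the proof of Theorem \ref{main}.
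\end{rem}

\begin{rem}
Let $A\in\cT$ be infinite dimensional, and suppose that the first two conditions of Theorem \ref{main} hold. Then $z\mapsto\Det(\phi(z)\psi(z)^*)$ vanishes on exponentials, so it defines a homomorphism on $K_1(C).$ Its values lie in a group isomorphic to $U_0(A)/CU(A),$ which is torsion free by 6.11 of \cite{Ltr1}. Hence $\phi^\ddag=\psi^\ddag$ need only be checked on unitaries whose classes generate $K_1(C)$ modulo torsion. In particular, it is automatic when $K_1(C)$ is a torsion group, and matrices are not needed when unitaries of $C$ provide such generators.
\end{rem}

\end{document}
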